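# The exact delay-independent stability condition for complete synchronization of Ikeda systems in a star network

Claude

*Autonomous unpublished manuscript*

**Abstract**

Complete synchronization in a star of Ikeda systems is known to be stable when the relaxation rate exceeds the feedback strength of the peripheral nodes, $\alpha>|m_2|$. We determine the exact delay-independent threshold for every hub gain $m_1$ and every trapping interval of the hub. The condition becomes $\alpha>|m_2|\max|\cos x^*|$, where $x^*$ runs over the equilibria in the interval, however irregular the motion may be. In infinitely many windows of gain this allows $|m_2|<|m_1|/\sqrt{2\pi}$, an unbounded improvement. The result extends to unequal nodes, bidirectional stars and arbitrary networks.

## I. Introduction

Synchronization of chaotic systems [1] is used to combine the outputs of many sources and to recover messages hidden in chaotic carriers [2]. Time-delay systems suit these tasks because a single scalar equation can produce high-dimensional signals. The Ikeda equation [3] is a standard example.

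Shahverdiev [4] studied a hub that drives five Ikeda systems. He found that complete synchronization exists when $m_1=m_2+m_3$ and is stable when $\alpha>|m_2|$. Here $m_3$ is the coupling strength. The stability condition comes from the Krasovskii–Lyapunov method [5, 6]. In the form given in [6], that method requires $\alpha>|m_2\cos x(t)|$ at all times, so it is limited by the worst instant of the trajectory.

Other criteria use Lyapunov exponents at long delay [7, 8]. They need the exponents as input, and these are usually computed numerically. Moreover, a negative exponent along a typical trajectory does not exclude the bursts of desynchronization called bubbling. To exclude them, every orbit in the synchronized set must be transversely stable [9, 10]. Studies of maps indicate that orbits of low period often lose stability first [11, 12]. To our knowledge, the exact threshold has not been established for Ikeda networks.

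This paper proves that the delay-independent threshold is always set by an equilibrium. We measure the synchronization error against a weight that depends on the state of the hub. Such weights are known as sub-actions [13] or adapted metrics [14]. Confining a delay equation by the invariant intervals or convex sets of a map is also a known method [15, 16]. The new step is an explicit *concave* weight that is optimal for the sine map. By Jensen's inequality, it then serves the delay equation at every delay.

Section II gives the model, the existence and stability conditions, and the proofs. Section III evaluates the threshold. Section IV contains the discussion and conclusions.

## II. Star network topology and complete synchronization

### A. Model and existence condition

Let $\alpha,\tau>0$. The hub $x_0$ and the peripheral nodes $x_1,\dots,x_N$ obey

$$\dot x_0=-\alpha x_0+m_1\sin x_0(t-\tau),\qquad 
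\dot x_i=-\alpha x_i+a_i\sin x_i(t-\tau)+b_i\sin x_0(t-\tau).\tag{1}$$

The star of [4] has $N=5$, $a_i=m_2$ and $b_i=m_3$. (In Eq. (3) of [4], we read the coupling term as $m_5\sin x(t-\tau)$.) We treat the more general network

$$\dot x_i=-\alpha x_i+\sum_{j=0}^N G_{ij}\sin x_j(t-\tau)+h_i(t),\qquad i=0,\dots,N.\tag{2}$$

The continuous functions $h_i$ represent disturbances or parameter mismatches.

When $h_i=0$, equal initial functions remain equal if and only if all rows of $G$ have the same sum. Necessity follows by taking the constant initial function $\pi/2$. We assume this condition and call the sum $m_1$. For the star it reads $a_i+b_i=m_1$.

The synchronized motion obeys

$$\dot x=\alpha\,[F(x(t-\tau))-x],\qquad F(x)=\beta\sin x,\qquad \beta=m_1/\alpha .$$

Define the errors $\Delta_i=x_i-x_0$ and the matrix $A_{ij}=G_{ij}-G_{0j}$, for $1\le i,j\le N$. Let $\rho$ be the spectral radius of $A$. For the star (1), $\rho=\max_i|a_i|$, so in [4] we have $\rho=|m_2|$.

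### B. Stability condition

A compact interval $J$ is *trapping* if $F(J)\subset\operatorname{int}J$. It then contains at least one equilibrium. Put

$$C_J=\max\{|\cos x^*|:\ x^*\in J,\ F(x^*)=x^*\}.$$

We call synchronization *stable over $J$* if there are $\delta,\gamma,L>0$ with the following property. Whenever $h_i=0$, and $x_0\in J$ and $\|\Delta\|\le E\le\delta$ on $[-\tau,0]$, we have $\|\Delta(t)\|\le LEe^{-\gamma t}$ for all $t\ge0$. The constants are the same for all hub trajectories.

**Theorem.** *Let $J$ be any trapping interval.*

*(a) If*

$$\alpha>\rho\,C_J,\tag{3}$$

*then synchronization is stable over $J$ for every $\tau>0$. More generally, if $|h_i|\le h$ and $E+h\le\delta$, then*

$$\|\Delta(t)\|\le L\,(Ee^{-\gamma t}+h),\qquad t\ge0.\tag{4}$$

*(b) Let $x^*\in J$ be an equilibrium and $\mu$ an eigenvalue of $A$. Write $\mu\cos x^*=Re^{i\varphi}$ with $R\geq0$ and $|\varphi|\le\pi$. If*

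$$R^2>\alpha^2+\varphi^2/\tau^2,$$

*then synchronization is not stable over $J$. In particular, if $\alpha<\rho C_J$, stability fails for all sufficiently long delays.*

Thus $\rho=\alpha/C_J$ is the exact delay-independent threshold. If $0\in J$, then $C_J=1$ and (3) is the condition of [4]. If $0\notin J$, then $C_J<1$, because $\sin x^*\neq0$ at every nonzero equilibrium.

### C. The concave weight

The main difficulty is the case where $F$ folds the interval.

**Lemma 1.** *Let $f(s)=M-B(1-\cos s)$, with $B>0$ and $0<M<\pi/2$. Suppose that $l=f(M)>-M$. Let $p\in(0,M)$ be the fixed point of $f$, and put $\Lambda=B\sin p$.*

*(i) We have $\Lambda\le\sqrt{2\pi}\cos(p/2)$.*

*(ii) If $l<0$, there is a continuous concave function $w_0$ on $[l,M]$, positive on $(l,M)$, such that*

$$|\sin s|\,w_0(s)\le\sin p\;w_0(f(s)),\qquad l\le s\le M.\tag{5}$$

*Proof.* (i) Since $\sin s\ge 2s/\pi$ on $[0,\pi/2]$,

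$$M+p>p-l=B\int_p^M\sin s\,ds\ge\frac B\pi(M^2-p^2).$$

Hence $\pi\ge B(M-p)=2B^2\sin^2(p/2)$. The claim follows from $\Lambda=2B\sin(p/2)\cos(p/2)$.

(ii) The map $f$ sends $[l,M]$ into itself. Put $u(s)=s-M+2B$. Then

$$u(f(s))=B(1+\cos s),\qquad (M-f(s))\,u(f(s))=B^2\sin^2s.\tag{6}$$

Since $l<0$, we have $M<B(1-\cos M)\le2BM/\pi$. Therefore $u\ge u(l)>B>\pi/2$ on $[l,M]$.

For an exponent $\nu$ to be chosen, define

$$W(s)=(M-s)(s-l)\,u(s)^{1-\nu},\qquad w_0=\sqrt W,$$

$$\Psi(s)=\ln\frac{W(s)\,u(f(s))^{\nu}}{f(s)-l},\qquad l<s<M.$$

By (6),

$$B^2\sin^2s\;W(s)=e^{\Psi(s)}\,W(f(s)),\qquad e^{\Psi(p)}=\Lambda^2.$$

So (5) follows if $\Psi$ attains its maximum at $p$. We choose $\nu$ so that $\Psi'(p)=0$, which means

$$(1+\Lambda)\,\nu=1+u(p)\left[\frac{1+\Lambda}{p-l}-\frac1{M-p}\right].\tag{7}$$

It remains to show that both $\Psi$ and $w_0$ are concave.

*Step 1: an auxiliary function.* Let

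$$g(s)=\ln\frac{M^2-s^2}{\cos s-\cos M},\qquad |s|<M.$$

Writing the denominator as a product of two sines gives $g''(s)=\chi(M+s)+\chi(M-s)$, where

$$\chi(t)=\frac1{4\sin^2(t/2)}-\frac1{t^2}=\sum_{n\ne0}\frac1{(t+2\pi n)^2}.$$

On $[-\pi,\pi]$ the function $\chi$ is even and convex, and $\chi(0)=1/12$. The two arguments $M\pm s$ are positive, and their sum is less than $\pi$. Hence

$$\frac16\le g''\le\chi(0)+\chi(\pi)=\frac13-\frac1{\pi^2}<\frac14 .\tag{8}$$

Up to an additive constant,

$$\Psi(s)=g(s)+\ln\frac{s-l}{s+M}+(1-\nu)\ln u(s)+\nu\ln(1+\cos s).\tag{9}$$

*Step 2: $\nu\ge1/2$.* By (9), the equation $\Psi'(p)=0$ can also be written

$$(1+\Lambda)\,\nu=1+u(p)\left[g'(p)+\frac1{p-l}-\frac1{p+M}\right].$$

Here $u(p)=\Lambda\cot(p/2)$ and $p-l<p+M$. Since $g$ is even, (8) gives $g'(p)\ge p/6$. Put $q=\cos(p/2)$. Using $(p/2)\cot(p/2)\ge q$, we obtain

$$(1+\Lambda)\,\nu\ge1+\Lambda q/3 .$$

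By (i),

$$\Lambda(3-2q)\le\sqrt{2\pi}\,q(3-2q)\le\tfrac98\sqrt{2\pi}<3.$$

This is equivalent to $1+\Lambda q/3>(1+\Lambda)/2$, so $\nu\geq 1/2$.

*Step 3: $\Psi$ is concave.* Differentiating (9) twice gives

$$\Psi''=g''+\left[\frac1{(s+M)^2}-\frac1{(s-l)^2}\right]+\frac{\nu-1}{u^2}-\frac{\nu}{1+\cos s}.$$

The bracket is negative, and $u^2>2$. By (8) and Step 2,

$$\Psi''\le\frac14+\frac{\max(\nu-1,0)}2-\frac\nu2\le0 .$$

This proves (5) on $(l,M)$, and by continuity on $[l,M]$.

*Step 4: $w_0$ is concave.* The geometric mean of two nonnegative concave functions is concave. If $1/2\le\nu\le1$, we apply this to $s-l$ and $(M-s)u^{1-\nu}$. The latter is concave by direct differentiation.

If $\nu>1$, we apply it to $M-s$ and $(s-l)u^{1-\nu}$. We have

$$\big[(s-l)u^{1-\nu}\big]''=(\nu-1)\,u^{-\nu-1}\,[\nu(s-l)-2u],$$

so we need $\nu(s-l)\le2u(s)$.

Since $u(p)=B(1+\cos p)\ge B(1-\cos p)=M-p$, Eq. (7) gives $\nu(p-l)\le u(p)\le2B$. Concavity of $f$ gives

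$$\frac{M-p}{p}\le\frac{p-l}{M-p}.$$

As $l<0$, this implies $M-p\le p-l$, and hence $M-l\le2(p-l)$. Finally, $(s-l)/u(s)$ is increasing and $u(M)=2B$. Therefore

$$\frac{\nu(s-l)}{u(s)}\le\frac{\nu(M-l)}{2B}\le\frac{\nu(p-l)}{B}\le2 .\qquad\blacksquare$$

For a trapping interval $J$, put $K=\bigcap_nF^n(J)$. This is a compact interval, possibly a point, and $F(K)=K$.

**Lemma 2.** *For every $C>C_J$ there is a continuous concave function $w:\mathbb R\to\mathbb R$, positive on $K$, such that*

$$|\cos\xi|\,w(\xi)<C\,w(F(\xi)),\qquad \xi\in K.\tag{10}$$

*Proof.* If $0\in J$, take $w=1$. Otherwise, since $F$ is odd, we may assume $J\subset(0,\infty)$. Then $F>0$ on $J$. So there is an odd multiple $c$ of $\pi/2$ with

$$J\subset(c-\pi/2,\ c+\pi/2),\qquad F(x)=B\cos(x-c),\qquad B=|\beta|.$$

In the coordinate $s=x-c$, the map is $f(s)=M-B(1-\cos s)$ with $M=B-c$, and $|\cos x|=|\sin s|$. Write $K=[l,r]$ in this coordinate. Since $f$ is concave on $K$, its minimum value $l$ is attained at an endpoint.

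*Case 1: $f(l)=l$.* Then $f(s)\ge f(l)$ on $K$, so $|s|\le|l|$. Hence $|\sin s|\le|\sin l|\le C_J$, and we take $w=1$.

In the remaining cases $f(r)=l<f(l)$, and so $|l|<r$.

*Case 2: $l\ge0$.* There is a fixed point $p\in(l,r)$, and $\sin p\le C_J$. Put $\Lambda=B\sin p$ and

$$w(s)=D-s,\qquad D=p+(1+\Lambda)\tan p.$$

This function is positive on $K$, because $r\le M=p+\Lambda\tan(p/2)<D$. Consider

$$\phi(s)=w(s)\sin s-w(f(s))\sin p.$$

It satisfies $\phi(p)=\phi'(p)=0$, and on $K$

$$\phi''=-(D-s)\sin s-(2+\Lambda)\cos s<0.$$

Thus $\phi\le0$ on $K$, which gives (10).

*Case 3: $l<0$.* Now $0\in K$, so $r=M$ and $l=f(M)>-M$. Lemma 1 applies, and $\sin p\le C_J$. Write

$$\mathcal D[w](s)=C\,w(f(s))-|\sin s|\,w(s).$$

By (5), $\mathcal D[w_0]\ge(C-\sin p)\,w_0(f(s))\ge0$. The right side vanishes only at $s=0$ and $s=M$.

Let $v$ be the affine function with $v(M)=1$ and $v(l)=2/C$. Then $v>0$ on $K$, and $\mathcal D[v]>0$ at both $s=0$ and $s=M$. By compactness, $\mathcal D[w_0+\varepsilon v]>0$ on all of $K$ for small $\varepsilon>0$.

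A sufficiently fine piecewise linear interpolant of $w_0+\varepsilon v$ is positive and concave, and satisfies the same strict inequality. Extend it linearly beyond $K$ to obtain $w$. $\blacksquare$

### D. Proof of the Theorem

*Part (a).* Choose a norm on $\mathbb R^N$ and constants $C>C_J$ and $\theta<1$ such that $\|A\|C<\alpha\theta$. This is possible by (3), since an operator norm can be made arbitrarily close to $\rho$. Take $w$ from Lemma 2.

Write $\Delta_\tau=\Delta(t-\tau)$. Equation (2) gives

$$\dot x_0=\alpha(\zeta-x_0),\qquad \zeta=F(x_0(t-\tau))+\eta,\tag{11}$$

$$\dot\Delta+\alpha\Delta=\cos x_0(t-\tau)\,A\Delta_\tau+\mathcal R .\tag{12}$$

For a constant $k$ independent of the solution,

$$|\eta|\le k(\|\Delta_\tau\|+h),\qquad \|\dot\Delta+\alpha\Delta\|\le k(\|\Delta_\tau\|+h),\qquad \|\mathcal R\|\le k(\|\Delta_\tau\|^2+h).$$

Integrating (11) gives

$$x_0(t)=e^{-\alpha(t-t_0)}x_0(t_0)+\int_{t_0}^t\alpha e^{-\alpha(t-s)}\zeta(s)\,ds.\tag{13}$$

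The right side is a convex combination of $x_0(t_0)$ and values of $\zeta$.

*Step 1: the hub approaches $K$.* By (10), there are a compact neighbourhood $U$ of $K$, on which $w>0$, and a number $\varepsilon_0>0$ such that

$$|\cos\xi|\,w(\xi)\le C\,w(F(\xi)+\eta)\qquad(\xi\in U,\ |\eta|\le\varepsilon_0).\tag{14}$$

Fix $n$ with $F^n(J)\subset\operatorname{int}U$. Put $J_0=J$ and $J_{j+1}=F(J_j)+[-2\varepsilon,2\varepsilon]$. For small $\varepsilon\le\varepsilon_0$ these intervals are nested, and $I=J_n\subset U$. Choose $T_0>0$ with $|J|e^{-\alpha T_0}\le\varepsilon$.

Suppose that $x_0\in J_j$ on $[t_0-\tau,t_0]$. As long as $|\eta|\le\varepsilon$, Eq. (13) and the method of steps show that $x_0$ stays in $J_j$. They also show that $x_0(t)\in J_{j+1}$ for $t\ge t_0+T_0$.

Put $t_1=n(T_0+\tau)$. Gronwall's inequality gives $\|\Delta\|\le L_1(E+h)$ on $[-\tau,t_1]$, for a constant $L_1$. So if $\delta$ is small, then $|\eta|\le\varepsilon$ up to time $t_1$, and $x_0\in I$ on $[t_1-\tau,t_1]$.

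*Step 2: the weighted error does not grow.* Let $w_-$ and $w_+$ be the minimum and maximum of $w$ on $I$, and put $\omega(t)=w(x_0(t))$. Choose $L_2$ large and $Z_*>0$ small, so that

$$kZ_*(w_++1/L_2)\le\varepsilon,\qquad k(Z_*w_+^2+1/L_2)\le(\alpha\theta-\|A\|C)\,w_- .$$

Let $L_2h\le Z\le Z_*$. Suppose that $x_0\in I$ and $\|\Delta\|\le Z\omega$ on $[t_0-\tau,t_0]$. We claim that for all $t\ge t_0$ we have $x_0(t)\in I$ and

$$\|\Delta(t)\|\le Z\big[\theta\,\omega(t)+(1-\theta)e^{-\alpha(t-t_0)}\omega(t_0)\big]\le Z\omega(t).\tag{15}$$

We use the method of steps. Assume that $x_0\in I$ and $\|\Delta\|\le Z\omega$ up to time $t-\tau$. On $[t_0,t]$ we then have $|\eta|\le\varepsilon$, so $\zeta\in I$ and $x_0\in I$. Equations (12) and (14) give

$$\|\dot\Delta+\alpha\Delta\|\le Z\big[\|A\|C\,w(\zeta)+kZ_*w_+^2+k/L_2\big]\le\alpha\theta Z\,w(\zeta).\tag{16}$$

Since $w$ is concave, Jensen's inequality applied to (13) gives

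$$\int_{t_0}^t\alpha e^{-\alpha(t-s)}w(\zeta(s))\,ds\le\omega(t)-e^{-\alpha(t-t_0)}\omega(t_0).\tag{17}$$

Integrating (16) and using (17) yields the first inequality in (15). The second holds because the left side of (17) is nonnegative. This proves the claim.

*Step 3: contraction.* Choose $T_1$ with $e^{-\alpha T_1}w_+\le w_-/2$. By (15),

$$\|\Delta(t)\|\le\tfrac{1+\theta}{2}\,Z\omega(t)\qquad\text{for } t\ge t_0+T_1.$$

After each interval of length $T_1+\tau$, we may therefore replace $Z$ by $\max\{\frac{1+\theta}2Z,\ L_2h\}$.

Start at $t_0=t_1$ with $Z=\max\{L_1(E+h)/w_-,\ L_2h\}$. This is at most $Z_*$ when $\delta$ is small. Iteration gives (4), with

$$\gamma=\frac1{T_1+\tau}\ln\frac2{1+\theta}.$$

*Part (b).* At the synchronized equilibrium $x^*$, the linearized error equation is

$$\dot\Delta=-\alpha\Delta+\cos x^*\,A\Delta_\tau.$$

Let $V$ be an eigenvector for $\mu$, taken real if $\mu$ is real. Then $e^{\lambda t}V$ is a solution whenever

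$$(\lambda+\alpha)e^{\lambda\tau}=Re^{i\varphi}.\tag{18}$$

For $\sigma\ge0$, let $\Omega(\sigma)$ be the unique solution of

$$\Omega\tau+\arctan\frac{\Omega}{\sigma+\alpha}=\varphi.$$

It is continuous in $\sigma$, and $|\Omega|\le|\varphi|/\tau$. For $\lambda=\sigma+i\Omega(\sigma)$, the two sides of (18) have the same argument. The modulus of the left side is less than $R$ at $\sigma=0$ and tends to infinity with $\sigma$. Hence (18) has a root with $\sigma>0$, and $\operatorname{Re}(e^{\lambda t}V)$ is unbounded.

Solutions depend differentiably on their initial data [17]. Stability over $J$ would therefore force every solution of the linearized error equation to decay, which is a contradiction. The last assertion of (b) follows by choosing $|\mu|=\rho$ and $|\cos x^*|=C_J$. $\blacksquare$

## III. Numerical values of the threshold

No simulations are reported here. The numbers below are evaluations of the formulas.

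Let $c$ be a positive odd multiple of $\pi/2$. The function $\tan^2(d/2)/d$ increases from $0$ to $2/\pi$ on $(0,\pi/2]$. So the equation $c\tan^2(d/2)=d$ has a unique solution $d_c$ in that interval. We have $d_{\pi/2}=\pi/2$, and $d_c\sim4/c$ for large $c$.

**Corollary.** *Let $m_1=\alpha B\sin c$, with $c<B<c+d_c$. For small $\varepsilon>0$, the interval $J=[2c-B-\varepsilon,\ B+\varepsilon]$ is trapping and contains exactly one equilibrium $x^*$. The exact delay-independent threshold for $\rho$ is*

$$\frac{\alpha}{|\cos x^*|}\ \ge\ \frac{|m_1|}{\sqrt{2\pi}} .\tag{19}$$

*Proof.* Use the coordinate $s=x-c$, with $M=B-c\in(0,d_c)$. The inequality $f(M)>-M$ is equivalent to $M>c\tan^2(M/2)$, which holds. Hence $f$ maps $[-M-\varepsilon,M+\varepsilon]$ into its interior.

The concave function $f(s)-s$ is positive at the left end and negative at the right end, so it has exactly one zero $p$. Lemma 1(i) gives $|\cos x^*|=\sin p\le\sqrt{2\pi}/B$. $\blacksquare$

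The threshold (19) exceeds that of [4] by a factor of at least $B/\sqrt{2\pi}$, which tends to infinity with $c$. Across each window, $F$ changes from a map with a superstable fixed point to one that folds an interval twice over itself.

In the first window, $\pi/2<\beta<\pi$, the interval $[\varepsilon,\pi-\varepsilon]$ is also trapping for all small $\varepsilon$. The result there covers every hub initial function with values in $(0,\pi)$.

**Table 1.** Upper limits on $|m_2|$ for $\alpha=1.1$. The pointwise bound is the condition of [6] imposed on the interval $[2c-B,B]$.

| $m_1$ | $c$ | $x^*$ | Ref. [4] | Pointwise bound | Exact threshold |
|---|---|---|---|---|---|
| 3.3 | $\pi/2$ | 2.279 | 1.1 | 1.11 | 1.69 |
| 9.13 | $5\pi/2$ | 8.083 | 1.1 | 2.55 | 4.84 |
| 36.41 | $21\pi/2$ | 33.045 | 1.1 | 9.73 | 19.02 |

If $m_1m_2<0$, then $\varphi=0$, and the last column is the threshold at every single delay. If $m_1m_2>0$, the threshold at a given delay exceeds the tabulated value by at most a factor $\sqrt{1+\pi^2/(\alpha\tau)^2}$. For the delay $\tau=6$ used in [4], this factor is about $1.11$.

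In all three rows, $x^*$ is unstable for the hub itself at $\tau=6$. This follows from the root argument for (18), with $R=|m_1\cos x^*|>2$ and $\varphi=\pi$. The theorem thus controls non-stationary motion far from equilibrium.

The simulations of [4] use $m_1=5$, that is, $\beta=50/11$. A trapping interval not containing $0$ would lie, up to sign, in $(0,\pi)$. On it we would have $F'^2=\beta^2-F^2>1$, which is impossible for a map of an interval into itself. Hence $C_J=1$, and at this gain the bound $\alpha>|m_2|$ is the best delay-independent one.

## IV. Discussions and Conclusions

For every gain and every trapping interval, the delay-independent threshold of complete synchronization is $\rho=\alpha/C_J$. The instantaneous factor $|m_2\cos x(t)|$ may exceed $\alpha$, but the resulting growth of the error is always compensated later. No periodic or chaotic trajectory in the interval imposes a stricter delay-independent condition than the equilibria do.

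The topology enters only through $\rho$. Suppose, for example, that each of $N\ge2$ identical peripheral nodes feeds back to the hub with strength $b/N$, and that the hub's own gain is $m_1-b$. Then $\rho=\max\{|m_2|,|m_2-b|\}$, independently of $N$.

For chaos-based communication, the relevant statement is (4). Below the threshold, small mismatches and disturbances cause proportionally small errors at all times, so bubbling cannot occur. In the windows of Section III, the peripheral nodes may keep a feedback strength of $0.39|m_1|$, however large $|m_1|/\alpha$ is.

The result has the following limits.

1. It concerns small initial errors, and $\delta$ may depend on the delay. The stronger condition $\alpha>|m_2|$ also controls large errors in the star.
2. The equality case $\rho C_J=\alpha$ is not decided.
3. Above the threshold, typical trajectories may still synchronize, although uniform stability is lost at long delays.
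4. The theorem holds whether or not the hub is chaotic. We do not prove chaos at any particular parameter value.

## References

[1] L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. **64**, 821 (1990).

[2] A. Argyris et al., Nature **438**, 343 (2005).

[3] K. Ikeda, H. Daido and O. Akimoto, Phys. Rev. Lett. **45**, 709 (1980).

[4] E. M. Shahverdiev, *Chaos synchronization between the Ikeda systems coupled in a star network topology*, arXiv preprint (April 2025).

[5] K. Pyragas, Phys. Rev. E **58**, 3067 (1998).

[6] D. V. Senthilkumar, J. Kurths and M. Lakshmanan, Phys. Rev. E **79**, 066208 (2009).

[7] V. Flunkert, S. Yanchuk, T. Dahms and E. Schöll, Phys. Rev. Lett. **105**, 254101 (2010).

[8] S. Heiligenthal et al., Phys. Rev. Lett. **107**, 234102 (2011).

[9] P. Ashwin, J. Buescu and I. Stewart, Nonlinearity **9**, 703 (1996).

[10] V. Flunkert, O. D'Huys, J. Danckaert, I. Fischer and E. Schöll, Phys. Rev. E **79**, 065201(R) (2009).

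[11] B. R. Hunt and E. Ott, Phys. Rev. Lett. **76**, 2254 (1996).

[12] Yu. Maistrenko, V. Maistrenko, A. Popovich and E. Mosekilde, Phys. Rev. E **57**, 2713 (1998).

[13] G. Contreras, A. O. Lopes and Ph. Thieullen, Ergodic Theory Dynam. Systems **21**, 1379 (2001).

[14] M. Anikushin, *Variational description of uniform Lyapunov exponents via adapted metrics on exterior products*, arXiv:2304.05713.

[15] A. F. Ivanov and A. N. Sharkovsky, Dynamics Reported (N.S.) **1**, 164 (1992).

[16] E. Liz and A. Ruiz-Herrera, J. Differential Equations **255**, 4244 (2013).

[17] J. K. Hale and S. M. Verduyn Lunel, *Introduction to Functional Differential Equations*, Springer (1993), Chapter 2.
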